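\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[breaklinks=true]{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\lie}{\mathfrak}
\newcommand{\g}{\lie g}
\newcommand{\hg}{\hat{\lie g}}
\newcommand{\hb}{\hat{\lie b}}
\newcommand{\hG}{\hat G}
\newcommand{\hB}{\hat B}
\newcommand{\hT}{\hat T}
\newcommand{\hU}{\hat U}
\newcommand{\hV}{\hat V}
\newcommand{\hv}{\hat v}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathbf I}
\newcommand{\LL}{\mathcal L}
\newcommand{\univ}{\mathbf U}
\newcommand{\po}{\preccurlyeq}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
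\newtheorem*{cor}{Corollary}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\numberwithin{equation}{section}

\begin{document}
\title[Semidirect products and Schur positivity]{Semidirect products, instability, and\\ Schur positivity up to saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive subgroup of a complex semisimple group $\hG$ and set $V=\hg/\g$. Each simple $\hG$--module $\hV(\lambda)$ degenerates to a graded module for $\g\ltimes V$, which is a quotient of a module $F(\lambda)$ given by explicit relations. We prove that $F(\lambda)$ and $\hV(\lambda)$ have the same simple $G$--constituents up to saturation, and that saturation cannot be avoided in this generality. For the diagonal embedding we obtain, uniformly for all simple Lie algebras, the saturated support versions of Feigin's conjecture on fusion products and of the Schur positivity conjecture of Chari, Fourier and Sagaki. The latter extends a theorem of Dobrovolska and Pylyavskyy from type $A$ to all types. We prove a similar comparison theorem for branching to symmetric subgroups.
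\end{abstract}
\maketitle

\section*{Introduction}

This paper is about graded finite--dimensional modules for semidirect products $\g\ltimes V$ and what they say about the representations of $\g$ itself. The category of such modules was studied by Chari, Khare and Ridenour \cite{CKR}, with the truncated current algebra $\g\otimes\C[t]/(t^2)=\g\ltimes\g_{\rm ad}$ as a motivating example. Among its objects are the fusion products $V(\lambda)*V(\mu)$ of Feigin and Loktev \cite{FL}, which are graded versions of tensor products of simple modules. A conjecture of E.~Feigin (see \cite{Fo}) identifies $V(\lambda)*V(\mu)$ with an explicit quotient $F(\lambda,\mu)$ of the projective cover of $V(\lambda+\mu)$. The relations of $F(\lambda,\mu)$ involve only $\lambda+\mu$ and the numbers $\min\{\lambda(h_\alpha),\mu(h_\alpha)\}$, where $\alpha$ is a positive root. Feigin's conjecture therefore implies the Schur positivity conjecture of Chari, Fourier and Sagaki \cite{CFS}: if $\lambda+\mu$ is fixed and these minima increase, then no multiplicity in $V(\lambda)\otimes V(\mu)$ decreases.

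In type $A$ the second conjecture goes back to Lam, Postnikov and Pylyavskyy. Dobrovolska and Pylyavskyy \cite{DP} used the Horn--Klyachko inequalities to show that no simple constituent disappears, and Speyer \cite{Sp} recently proved the inequality of multiplicities. Both arguments use combinatorics special to type $A$, and the problem of extending \cite{DP} to other types is raised in \cite{CFS}. Multiples of a minuscule weight are treated in \cite{CFS}. Feigin's conjecture has been established for some families in type $A$ \cite{Fo}, and both conjectures are studied in rank two in \cite{BK}.

We prove both conjectures for every simple Lie algebra at the level of saturated supports. In particular, if $(\lambda',\mu')$ lies above $(\lambda,\mu)$ in the order of \cite{CFS} and $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$, then $V(N\nu)$ occurs in $V(N\lambda')\otimes V(N\mu')$ for some $N\ge1$. Equivalently, the sum of two coadjoint orbits of a compact group increases along this order. These statements are special cases of a theorem about an arbitrary reductive subalgebra $\g$ of a semisimple Lie algebra $\hg$: the saturated branching cone of the pair is described by explicitly presented modules for $\g\ltimes(\hg/\g)$. We do not prove the two conjectures for multiplicities. For general pairs $\g\subset\hg$, the analogue of Feigin's conjecture is false and the integer $N$ is needed.

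The paper is organized as follows. The results are stated in Section 1, and the elementary properties of the modules $F(\lambda)$ are collected in Section 2. In Section 3 we show that the relations of $F(\lambda)$ allow its cyclic vector to be spread out to a section of a line bundle of level zero on an affine Schubert variety. The argument is a geometric form of the presentation of Demazure modules by root vectors \cite{Po}. Its use at level zero was suggested by the generalized Weyl modules of \cite{FM} and their geometric realization in \cite{Ka}. In Section 4 we deduce that an estimate for the weights along a formal arc in $\hV(\lambda)$ is inherited by the vector of $F(\lambda)$ attached to the derivative of the arc. In Section 5 we combine this with Kempf's theory of instability \cite{Ke}. Instability also underlies the known inequalities for branching cones \cite{BS,Re}, but we use neither those inequalities nor Schubert calculus. What we need is that an unstable point over $\C((t))$ can be destabilized without extracting a root of $t$.

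\section{The Main Results}

All groups and Lie algebras are defined over $\C$. We say that a simple module \emph{occurs} in a module if it is isomorphic to a direct summand of it.

\subsection{}
Let $\hG$ be a simply connected semisimple group and $G\subset\hG$ a connected reductive subgroup, with Lie algebras $\g\subset\hg$. Fix Borel subgroups and maximal tori $T\subset B\subset G$ and $\hT\subset\hB\subset\hG$ such that $B\subset\hB$ and $T\subset\hT$. Let $\hb$ be the Lie algebra of $\hB$ and $\hat R^+$ the set of positive roots of $\hG$. For $\alpha\in\hat R^+$, let $x_\alpha^\pm,h_\alpha$ be a corresponding $\lie{sl}_2$--triple.

Denote by $P^+$ and $\hat P^+$ the sets of dominant weights of $G$ and $\hG$, and by $V(\nu)$ and $\hV(\lambda)$ the simple modules. We fix a highest weight vector $\hv_\lambda\in\hV(\lambda)$. It is an eigenvector for $B$, so the restriction $\bar\lambda$ of $\lambda$ to $T$ lies in $P^+$.

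\subsection{}\label{defF}
Set $V=\hg/\g$ and write $\bar x$ for the image in $V$ of $x\in\hg$. We grade $\g\ltimes V$ by placing $\g$ in degree zero and the abelian ideal $V$ in degree one. For $\lambda\in\hat P^+$, consider the graded $\g\ltimes V$--module
\[
P(\bar\lambda,0)=\Sym V\otimes V(\bar\lambda).
\]
It is generated by a highest weight vector $v$ of $V(\bar\lambda)$. For semisimple $\g$ it is the projective cover of $V(\bar\lambda)$ constructed in \cite{CKR}. Put
\[
C_\alpha=\Ad(\hB)\,x_\alpha^-\subset\hg,\qquad\alpha\in\hat R^+,
\]
and let $F(\lambda)$ be the quotient of $P(\bar\lambda,0)$ by the relations
\begin{equation}\label{rel}
\bar x\,v=0\quad(x\in\hb),\qquad
\bar y^{\,\lambda(h_\alpha)+1}\,v=0\quad(\alpha\in\hat R^+,\ y\in C_\alpha).
\end{equation}

\subsection{}\label{T1}
Our main theorem compares $F(\lambda)$ with the restriction of $\hV(\lambda)$ to $G$.

\begin{thm}
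Let $\lambda\in\hat P^+$ and $\nu\in P^+$.
\begin{enumerate}
\item If $V(\nu)$ occurs in $\hV(\lambda)$, then it occurs in $F(\lambda)$.
\item If $V(\nu)$ occurs in $F(\lambda)$, then $V(N\nu)$ occurs in $\hV(N\lambda)$ for some $N\ge1$.
\end{enumerate}
\end{thm}

\subsection{}\label{T2}
Suppose that $\theta$ is an involution of $\hG$ preserving $\hB$ and $\hT$. We may then take $G$, $B$, $T$ to be the identity components of the groups of fixed points in $\hG$, $\hB$, $\hT$ (see \cite{St}). Set
\[
m_\alpha(\lambda)=\min\{\lambda(h_\alpha),\lambda(h_{\theta\alpha})\},
\]
and write $\lambda\po\lambda'$ if $\lambda$ and $\lambda'$ have the same restriction to $T$ and $m_\alpha(\lambda)\le m_\alpha(\lambda')$ for all $\alpha\in\hat R^+$.

\begin{thm}
Let $\lambda,\lambda'\in\hat P^+$ satisfy $\lambda\po\lambda'$. If $V(\nu)$ occurs in $\hV(\lambda)$, then $V(N\nu)$ occurs in $\hV(N\lambda')$ for some $N\ge1$.
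\end{thm}

This applies, for instance, to $\lie{so}_n\subset\lie{sl}_n$, to $\lie{sp}_{2n}\subset\lie{sl}_{2n}$, and to $F_4\subset E_6$.

\subsection{}\label{T3}
Now let $G$ be simply connected and semisimple, with positive roots $R^+$ and Borel subalgebra $\lie b$. For $\lambda,\mu\in P^+$, let $F(\lambda,\mu)$ be the quotient of the $\g\otimes\C[t]/(t^2)$--module $P(\lambda+\mu,0)$ by the relations
\[
(\lie b\otimes t)\,v=0,\qquad
(x_\alpha^-\otimes t)^{\min\{\lambda(h_\alpha),\,\mu(h_\alpha)\}+1}\,v=0\quad(\alpha\in R^+).
\]
This is the module in Feigin's conjecture. Following \cite{CFS}, write $(\lambda,\mu)\po(\lambda',\mu')$ if $\lambda+\mu=\lambda'+\mu'$ and
\[
\min\{\lambda(h_\alpha),\mu(h_\alpha)\}\le\min\{\lambda'(h_\alpha),\mu'(h_\alpha)\}\qquad\text{for all }\alpha\in R^+.
\]

\begin{thm}
Let $\lambda,\mu,\lambda',\mu',\nu\in P^+$.
\begin{enumerate}
\item If $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$, then it occurs in $F(\lambda,\mu)$. If it occurs in $F(\lambda,\mu)$, then $V(N\nu)$ occurs in $V(N\lambda)\otimes V(N\mu)$ for some $N\ge1$.
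\item If $(\lambda,\mu)\po(\lambda',\mu')$ and $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$, then $V(N\nu)$ occurs in $V(N\lambda')\otimes V(N\mu')$ for some $N\ge1$.
\item If $\g$ is simple, one can take $N=k^2$ in {\rm(i)} and {\rm(ii)}, where $k$ is the least common multiple of the coefficients of the highest root.
\end{enumerate}
\end{thm}

In type $A$ we have $k=1$. Part (ii) is then the theorem of \cite{DP}, and part (i) says that $F(\lambda,\mu)$ and $V(\lambda)\otimes V(\mu)$ have exactly the same simple constituents. The saturation theorem announced in \cite{OA} would likewise give $N=1$ in type $D$; we do not use it.

\subsection{}\label{C1}
The integer $N$ disappears when the results are stated for compact groups. Choose compatible maximal compact subgroups of $G$ and $\hG$. For a real dominant weight $\lambda$ of either group, let $O_\lambda$ be the corresponding coadjoint orbit, and let ${\rm pr}$ denote restriction of linear forms to the smaller compact Lie algebra. The relations $\po$ make sense for real dominant weights.

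\begin{cor}
In the setting of Section \ref{T2}, if $\lambda\po\lambda'$ are real dominant weights, then ${\rm pr}(O_\lambda)\subset{\rm pr}(O_{\lambda'})$. In particular, for every compact semisimple Lie algebra,
\[
(\lambda,\mu)\po(\lambda',\mu')\ \implies\ O_\lambda+O_\mu\subset O_{\lambda'}+O_{\mu'}.
\]
\end{cor}

\section{The modules $F(\lambda)$}

In this section we record the formal properties of $F(\lambda)$ and relate it to $\hV(\lambda)$. The image of $v$ in $F(\lambda)$ is again denoted by $v$.

\subsection{}\label{L21}
The group $G$ acts on each graded piece of $P(\bar\lambda,0)$. Since $G$ is connected, it acts on $F(\lambda)$.

\begin{lem}
The module $F(\lambda)$ is finite--dimensional. The polynomial map
\[
e:\hg\to F(\lambda),\qquad e(x)=\exp(\bar x)\,v,
\]
has the following properties.
\begin{enumerate}
\item $e(x)$ depends only on the class of $x$ modulo $\g+\hb$.
\item $b\,e(x)=\lambda(b)\,e(\Ad(b)x)$ for $b\in B$.
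\item The vectors $g\,e(x)$, with $g\in G$ and $x\in\hg$, span $F(\lambda)$.
\item For $x\in\hg$ and $y\in C_\alpha$, the polynomial $c\mapsto e(x+cy)$ has degree at most $\lambda(h_\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{rel}, the space $(\Sym V)v$ is spanned by finitely many monomials in the $\bar x_\alpha^-$ applied to $v$. The Poincar\'e--Birkhoff--Witt theorem gives $F(\lambda)=\univ(\g)(\Sym V)v$, so $F(\lambda)$ is finite--dimensional. Elements of $V$ raise the degree and hence act nilpotently, so $e$ is a polynomial map.

Parts (i) and (iv) follow from \eqref{rel} because $V$ is abelian. Part (ii) holds because $bv=\lambda(b)v$. Finally, $\Sym^kV$ is spanned by $k$-th powers, so the $e(x)$ span $(\Sym V)v$. This gives (iii).
\end{proof}

\subsection{}\label{P22}
The next statement is the usual construction of a fusion product, carried out for the pair $\g\subset\hg$.

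\begin{prop}
As a $G$--module, $\hV(\lambda)$ is isomorphic to a quotient of $F(\lambda)$.
\end{prop}

\begin{proof}
Set $W_0=\univ(\g)\hv_\lambda\cong V(\bar\lambda)$ and $W_{k+1}=W_k+\hg W_k$. This is an exhaustive filtration of $\hV(\lambda)$ by $G$--submodules. An element $x\in\hg$ induces an operator of degree one on $\gr\hV(\lambda)$, which is zero if $x\in\g$. These operators commute, since $[x,y]W_k\subset W_{k+1}$. Thus $\gr\hV(\lambda)$ is a graded $\g\ltimes V$--module generated by $W_0$, and so it is a quotient of $P(\bar\lambda,0)$.

We have $\hb\,\hv_\lambda\subset W_0$. Moreover, for $b\in\hB$,
\[
(\Ad(b)x_\alpha^-)^{\lambda(h_\alpha)+1}\hv_\lambda
=\lambda(b)^{-1}\,b\,(x_\alpha^-)^{\lambda(h_\alpha)+1}\hv_\lambda=0.
\]
Hence \eqref{rel} holds in $\gr\hV(\lambda)$. The result follows by complete reducibility.
\end{proof}

\subsection{}\label{P23}
For a symmetric pair, the relations \eqref{rel} come in pairs.

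\begin{prop}
In the setting of Section \ref{T2}, if $\lambda\po\lambda'$, then $F(\lambda)$ is a quotient of $F(\lambda')$.
\end{prop}

\begin{proof}
Since $\hT\subset\hB$, each $C_\alpha$ is stable under multiplication by nonzero scalars. Since $\theta$ preserves $\hB$ and $\hT$, it follows that $\theta C_\alpha=C_{\theta\alpha}$. For $x\in\hg$ we have $x+\theta x\in\g$, so $\theta$ acts on $V$ as $-1$. Therefore $C_\alpha$ and $C_{\theta\alpha}$ have the same image in $V$, and the second family of relations in \eqref{rel} is equivalent to
\[
\bar y^{\,m_\alpha(\lambda)+1}v=0\qquad(\alpha\in\hat R^+,\ y\in C_\alpha).
\]
Thus $F(\lambda)$ and $F(\lambda')$ are quotients of the same module $P(\bar\lambda,0)$, and the relations of the first imply those of the second.
\end{proof}

\section{Affine Schubert varieties}

In this section we turn the map $e$ into a section of a vector bundle on an affine Schubert variety. The weight $\lambda\in\hat P^+$ is fixed throughout.

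\subsection{}\label{S31}
Let $\OO=\C[[t]]$ and $\K=\C((t))$. Let $\I\subset\hG(\OO)$ be the Iwahori subgroup, consisting of all $k$ with $k(0)\in\hB$. We regard $\lambda$ as a character of $\I$ by setting $\lambda(k)=\lambda(k(0))$. For $k\in\I$, let $D(k)\in\hg/\hb$ be the class of the logarithmic derivative $k'(0)k(0)^{-1}$. Then
\begin{equation}\label{cocycle}
D(k_1k_2)=D(k_1)+\Ad(k_1(0))D(k_2).
\end{equation}
By Lemma \ref{L21}(i), the vector $e(D(k))$ is well defined.

Let $\LL_\lambda$ be the line bundle on the affine flag variety $\hG(\K)/\I$ whose local sections are the functions $f$ on $\hG(\K)$ with
\[
f(hi)=\lambda(i)f(h),\qquad i\in\I.
\]
We write $u_{\pm\alpha}(a)=\exp(ax_\alpha^\pm)$, and $a^\eta$ for the value at $a$ of a cocharacter $\eta$. Let $\hU$ and $\hU^-$ be the unipotent radicals of $\hB$ and of the opposite Borel subgroup.

\subsection{}\label{S32}
Fix a cocharacter $\eta$ of $\hT$ with $\langle\alpha,\eta\rangle\ge1$ for all $\alpha\in\hat R^+$. Set
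\[
q=t^{-\eta},\qquad Y^\circ=\I q\I/\I,
\]
and let $Y$ be the closure of $Y^\circ$. We use two standard facts about Schubert varieties; see \cite[Chapters VII, VIII and XIII]{Ku}.

First, $Y$ is a normal projective variety \cite[Theorem 8.2.2]{Ku}. Second, each irreducible component of $Y\setminus Y^\circ$ of codimension one in $Y$ is the closure of an orbit $\I s_\beta q\I/\I$, where $\beta$ is a positive real affine root whose root subgroup $U_\beta\subset\I$ does not fix $q\I$. The point $s_\beta q\I$ is the point at infinity of the affine line $U_\beta q\I/\I$.

The root subgroups contained in $\I$ are $\{u_\alpha(ct^s)\}_{c\in\C}$ with $s\ge0$ and $\{u_{-\alpha}(ct^s)\}_{c\in\C}$ with $s\ge1$, where $\alpha\in\hat R^+$. We have
\begin{equation}\label{conj}
q^{-1}u_{\pm\alpha}(a)\,q=u_{\pm\alpha}(t^{\pm\langle\alpha,\eta\rangle}a).
\end{equation}
Hence those which do not fix $q\I$ are the groups $\{u_{-\alpha}(ct^s)\}$ with $1\le s\le\langle\alpha,\eta\rangle$.

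\subsection{}\label{P33}
The following is the main result of this section.

\begin{prop}
There is a regular section $M$ of $\LL_\lambda\otimes F(\lambda)$ on $Y$ such that
\begin{equation}\label{defM}
M(kqi)=\lambda(k)\,\lambda(i)\,e(D(k)),\qquad k,i\in\I.
\end{equation}
It satisfies $M(bkq)=b\,M(kq)$ for all $b\in B$ and $k\in\I$.
\end{prop}

\begin{proof}
We first check that \eqref{defM} defines a section on $Y^\circ$. Let $r\in\I\cap q\I q^{-1}$. Write $r=r^-r^0r^+$ with $r^-\in\hU^-(\OO)$, $r^-(0)=1$, $r^0\in\hT(\OO)$ and $r^+\in\hU(\OO)$. The element $q^{-1}rq\in\I$ has a factorization of the same kind. By uniqueness, it is obtained by conjugating the three factors. It follows that $\lambda(q^{-1}rq)=\lambda(r)$, and \eqref{conj} shows that $r^-\equiv1$ modulo $t^2$. Thus $D(r)=0$, and $D(kr)=D(k)$ by \eqref{cocycle}. The right side of \eqref{defM} therefore takes the same value on the pairs $(kr,i)$ and $(k,q^{-1}rq\,i)$. So $M$ is a regular section on $Y^\circ$. For $b\in B$ we have $D(bk)=\Ad(b)D(k)$, and the last assertion follows from Lemma \ref{L21}(ii).

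We next study $M$ on the lines
\begin{equation}\label{line}
c\mapsto k\,u_{-\alpha}(ct^s)\,q\I,\qquad k\in\I,\quad 1\le s\le\langle\alpha,\eta\rangle.
\end{equation}
Put $n=\langle\alpha,\eta\rangle-s\ge0$, so that $u_{-\alpha}(ct^s)q=q\,u_{-\alpha}(ct^{-n})$. In $SL_2$ we have
\[
\begin{pmatrix}1&0\\a&1\end{pmatrix}
=\begin{pmatrix}1&a^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}
\begin{pmatrix}1&a^{-1}\\0&1\end{pmatrix}.
\]
Take $a=ct^{-n}$ with $c\ne0$, and apply the homomorphism $SL_2\to\hG$ attached to $\alpha$. Writing $\dot s_\alpha$ for the image of the second factor, we get $u_{-\alpha}(ct^{-n})=\rho(c^{-1})\,i_c$, where
\[
\rho(d)=u_\alpha(dt^n)\,\dot s_\alpha\,t^{-nh_\alpha},\qquad
i_c=c^{h_\alpha}u_\alpha(c^{-1}t^n)\in\I.
\]
Thus $d\mapsto kq\rho(d)$ is a lift to $\hG(\K)$ of the line \eqref{line} which is regular at the point at infinity $d=0$. Since $\lambda(i_c)=c^{\lambda(h_\alpha)}$, equations \eqref{cocycle} and \eqref{defM} give
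\[
M\bigl(kq\rho(c^{-1})\bigr)
=c^{-\lambda(h_\alpha)}\,\lambda(k)\,
e\bigl(D(k)+\delta_{s,1}\,c\,\Ad(k(0))x_\alpha^-\bigr).
\]
By Lemma \ref{L21}(iv), this is a polynomial in $c^{-1}$. Hence the restriction of $M$ to each line \eqref{line} is regular at infinity.

Suppose now that some coordinate $f$ of $M$, which is a rational section of $\LL_\lambda$ on $Y$, has a pole along a prime divisor $Z\subset Y\setminus Y^\circ$. Near a general point $p$ of $Z$, the section $1/f$ of $\LL_\lambda^{-1}$ is regular and vanishes at $p$. By Section \ref{S32}, we may take $p$ to be the point at infinity of a line \eqref{line}. Then $f$ has a pole at infinity on that line, which we have excluded. Since $Y$ is normal, $M$ is regular on all of $Y$.
\end{proof}

\section{Weights along formal arcs}

In this section we prove the estimate on which the main theorem rests.

\subsection{}\label{S41}
Let $\gamma$ be a cocharacter of $T$, and let $E$ be a finite--dimensional $G$--module. Write $E=\bigoplus_{j\in\Z}E_j$, where $\tau^\gamma$ acts on $E_j$ as $\tau^j$. For $m\in E\otimes\K$, let $\ord_\gamma(m)$ be the least $j$ such that $m$ has a nonzero component in $E_j\otimes\K$, and set $\ord_\gamma(0)=\infty$. Clearly
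\begin{equation}\label{ordadd}
\ord_\gamma(m\otimes m')=\ord_\gamma(m)+\ord_\gamma(m').
\end{equation}
For $m\in E\otimes\OO$ we also have
\begin{equation}\label{ordspec}
\ord_\gamma(m(0))\ge\ord_\gamma(m).
\end{equation}

\subsection{}\label{P42}
The next result refines \eqref{ordspec} for arcs of highest weight vectors: it controls the derivative of the arc as well as its initial point.

\begin{prop}
Let $g\in G$ and $k\in\I$. For every cocharacter $\gamma$ of $T$,
\[
\ord_\gamma\bigl(g\,e(D(k))\bigr)\ \ge\ \ord_\gamma(gk\,\hv_\lambda).
\]
Here the left side is computed in $F(\lambda)$ and the right side in $\hV(\lambda)\otimes\K$.
\end{prop}

\begin{proof}
Choose a Borel subgroup of $\hG$ containing $\hT$, all of whose roots pair nonnegatively with $\gamma$, and let $U'$ be its unipotent radical. By the Bruhat decomposition over $\K$, we can write
\[
gk=p\,\dot w\,b,\qquad p\in U'(\K),\quad b\in\hB(\K),
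\]
where $\dot w\in\hG$ represents an element $w$ of the Weyl group. The vector $gk\,\hv_\lambda$ is a nonzero $\K$--multiple of $p\dot w\hv_\lambda$. The latter is the sum of $\dot w\hv_\lambda$ and of vectors whose weights exceed $w\lambda$ by nonzero sums of roots of $U'$. Therefore
\[
j:=\ord_\gamma(gk\,\hv_\lambda)=\langle w\lambda,\gamma\rangle.
\]

Write $b=t^\zeta b_0b_1$, where $\zeta$ is a cocharacter of $\hT$, $b_0\in\hT(\OO)$ and $b_1\in\hU(\K)$. Choose $\eta$ in Section \ref{S32} so dominant that $q^{-1}b_1q\in\hU(\OO)$; this is possible by \eqref{conj}. Then $i=b_0\,q^{-1}b_1q$ lies in $\I$, and
\[
gkq=p\,\dot w\,t^{\zeta-\eta}\,i.
\]
By the choice of $U'$, the family $p_\tau=\tau^\gamma p\,\tau^{-\gamma}$ depends polynomially on $\tau$. For $\tau\in\C^\times$ we obtain
\begin{equation}\label{flow}
\tau^\gamma gkq=p_\tau\,\dot w\,t^{\zeta-\eta}\,i_\tau,\qquad
i_\tau=\tau^{w^{-1}\gamma}\,i\in\I,\qquad
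\lambda(i_\tau)=\tau^j\lambda(i).
\end{equation}

Since $G/B$ is projective, the map $\tau\mapsto\tau^\gamma gB$ extends to $\tau=0$. The projection $G\to G/B$ is locally trivial in the Zariski topology. Hence there are an open neighborhood $C$ of $0$ in the affine line and a morphism $C\to G$, $\tau\mapsto g_\tau$, such that
\[
\tau^\gamma g=g_\tau b_\tau,\qquad b_\tau\in B,\qquad\tau\in C\setminus\{0\}.
\]
Consider the morphism
\[
C\to\hG(\K),\qquad \tau\mapsto z_\tau=g_\tau^{-1}\,p_\tau\,\dot w\,t^{\zeta-\eta}.
\]
For $\tau\ne0$, equation \eqref{flow} reads $z_\tau i_\tau=b_\tau kq$, so $z_\tau\I\in Y^\circ$. Consequently $z_\tau\I\in Y$ for all $\tau\in C$. By Proposition \ref{P33}, $\tau\mapsto g_\tau M(z_\tau)$ is a regular map $C\to F(\lambda)$. For $\tau\ne0$ the same Proposition gives
\[
g_\tau M(z_\tau)=\lambda(i_\tau)^{-1}\,g_\tau b_\tau\,M(kq)
=\frac{\lambda(k)}{\lambda(i)}\;\tau^{-j}\,\tau^\gamma\bigl(g\,e(D(k))\bigr).
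\]
The right side is regular at $\tau=0$ precisely when $\ord_\gamma(g\,e(D(k)))\ge j$.
\end{proof}

\subsection{}\label{C43}
We shall use the Proposition in the following form. For $x\in\hg$, let $\exp(tx)\in\hG(\OO)$ be the formal exponential.

\begin{cor}
For $a\in G(\OO)$, $x\in\hg$ and every cocharacter $\gamma$ of $T$,
\[
\ord_\gamma\bigl(a(0)\,e(x)\bigr)\ \ge\ \ord_\gamma\bigl(a\exp(tx)\,\hv_\lambda\bigr).
\]
\end{cor}

\begin{proof}
Take $g=a(0)$ and $k=g^{-1}a\exp(tx)$. Then $k(0)=1$ and $k'(0)\in x+\g$. Hence $k\in\I$, and $e(D(k))=e(x)$ by Lemma \ref{L21}(i).
\end{proof}

\section{Instability and Schur positivity}

In this section we prove the results stated in Section 1.

\subsection{}\label{L51}
We recall Kempf's rationality theorem \cite[Theorem 4.2 and Corollary 4.3]{Ke}. Let a connected reductive group over a perfect field act linearly on a vector space over that field, and let $y$ be a rational vector. If $0$ lies in the closure of the orbit of $y$ over the algebraic closure, then there is a one--parameter subgroup \emph{defined over the ground field} along which $y$ tends to $0$.

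\begin{lem}
Let $E$ be a finite--dimensional $G$--module and let $y\in E\otimes\K$. Suppose that every homogeneous $G$--invariant polynomial of positive degree on $E$ vanishes at $y$. Then there exist $a\in G(\OO)$ and a cocharacter $\gamma$ of $T$ such that $\ord_\gamma(ay)>0$.
\end{lem}

\begin{proof}
Formation of invariants commutes with extension of the ground field. Hence $0$ lies in the closure of the orbit of $y$ over the algebraic closure of $\K$. The field $\K$ has characteristic zero, so Kempf's theorem provides a one--parameter subgroup over $\K$ along which $y$ tends to $0$. Its image lies in a maximal $\K$--split torus, and such a torus is $G(\K)$--conjugate to $T$ \cite[Theorem 20.9]{Bo}. Thus $\ord_\gamma(a_1y)>0$ for some $a_1\in G(\K)$ and some cocharacter $\gamma$ of $T$.

Let $P_\gamma\subset G$ be the parabolic subgroup containing $T$ whose roots are those pairing nonnegatively with $\gamma$. By the Iwasawa decomposition, $a_1=pa$ with $p\in P_\gamma(\K)$ and $a\in G(\OO)$. The group $P_\gamma(\K)$ preserves $\bigoplus_{j>0}E_j\otimes\K$, so $\ord_\gamma(ay)>0$.
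\end{proof}

\subsection{}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) follows from Proposition \ref{P22}.

For (ii), suppose that $V(\nu)$ occurs in $F(\lambda)$. Then there is a nonzero $G$--invariant linear form $\Psi$ on $F(\lambda)\otimes V(\nu)^*$. Let $u_0$ be a highest weight vector of $V(\nu)^*$. The orbit $Gu_0$ spans $V(\nu)^*$. By Lemma \ref{L21}(iii) and the invariance of $\Psi$, we can therefore choose $x\in\hg$ and $u\in Gu_0$ with
\begin{equation}\label{nonzero}
\Psi(e(x)\otimes u)\ne0.
\end{equation}

Assume, for a contradiction, that $V(N\nu)$ does not occur in $\hV(N\lambda)$ for any $N\ge1$. Set $E=\hV(\lambda)\otimes V(\nu)^*$, and let $X\subset E$ be the orbit of $\hv_\lambda\otimes u_0$ under $\hG\times G$. The $N$-th powers of the elements of $X$ span a copy of $\hV(N\lambda)\otimes V(N\nu)^*$ in $\Sym^NE$. By assumption, this module has no nonzero $G$--invariant linear form. So every homogeneous $G$--invariant polynomial of positive degree on $E$ vanishes on $X$. It then also vanishes at
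\[
y=\exp(tx)\,\hv_\lambda\otimes u,
\]
which is a $\K$--point of $X$. By Lemma \ref{L51} and \eqref{ordadd}, there exist $a\in G(\OO)$ and $\gamma$ such that
\[
\ord_\gamma\bigl(a\exp(tx)\,\hv_\lambda\bigr)+\ord_\gamma(au)>0.
\]
Apply Corollary \ref{C43} to the first term and \eqref{ordspec} to the second. We find
\[
\ord_\gamma\bigl(a(0)e(x)\otimes a(0)u\bigr)>0.
\]
An invariant linear form vanishes on every vector of positive order. Hence
\[
\Psi(e(x)\otimes u)=\Psi\bigl(a(0)e(x)\otimes a(0)u\bigr)=0,
\]
contrary to \eqref{nonzero}.
\end{proof}

\subsection{}
The remaining statements follow quickly.

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}(i), $V(\nu)$ occurs in $F(\lambda)$. By Proposition \ref{P23} it occurs in $F(\lambda')$. Now apply Theorem \ref{T1}(ii) to $\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\hG=G\times G$, $\hB=B\times B$ and $\hT=T\times T$, and let $\theta$ interchange the factors. The map $(x_1,x_2)\mapsto x_1-x_2$ identifies $V$ with the adjoint module, so $\g\ltimes V\cong\g\otimes\C[t]/(t^2)$. The simple module with highest weight $(\lambda,\mu)$ is $V(\lambda)\otimes V(\mu)$, and the order of Section \ref{T2} becomes that of Section \ref{T3}.

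The image of $\hb$ in $V$ is $\lie b$. The sets $C_{(\alpha,0)}$ and $C_{(0,\alpha)}$ both have image $\Ad(B)x_\alpha^-$. Since $B$ acts on every quotient of $P(\lambda+\mu,0)$ and $v$ is a $B$--eigenvector, the relation for $x_\alpha^-$ implies the relations for all of its $B$--conjugates. Thus the module attached to $(\lambda,\mu)$ in Section \ref{defF} is $F(\lambda,\mu)$. Parts (i) and (ii) are now Theorems \ref{T1} and \ref{T2}.

In both parts $\lambda+\mu-\nu$ lies in the root lattice. Kapovich and Millson \cite{KM} proved that, under this condition, if $V(N\nu)$ occurs in $V(N\lambda)\otimes V(N\mu)$ for some $N\ge1$, then it does so for $N=k^2$. (In type $A$ this is due to Knutson and Tao \cite{KT}.) Applying this to $(\lambda,\mu)$ and to $(\lambda',\mu')$ proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $\Gamma$ be the set of pairs $(\lambda,\nu)$ of real dominant weights with $O_\nu\subset{\rm pr}(O_\lambda)$. It is a closed rational polyhedral cone, and an integral pair lies in $\Gamma$ if and only if $V(N\nu)$ occurs in $\hV(N\lambda)$ for some $N\ge1$; see \cite{BS}. The triples $(\lambda,\lambda',\nu)$ of real dominant weights with $(\lambda,\nu)\in\Gamma$ and $\lambda\po\lambda'$ form a finite union of rational polyhedral cones, so rational triples are dense among them. For a rational triple, Theorem \ref{T2} applied to a suitable multiple gives $(\lambda',\nu)\in\Gamma$. As $\Gamma$ is closed, this holds for all triples. For the diagonal embedding, ${\rm pr}(O_{(\lambda,\mu)})=O_\lambda+O_\mu$.
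\end{proof}

\subsection{}
We end by showing that $N$ cannot be removed from Theorem \ref{T1}. Let $G=SO_3\subset\hG=SL_3$, and let $\lambda$ be the highest root of $\hG$. If $\beta$ is the positive root of $G$, then $V$ and $V(\bar\lambda)$ are both isomorphic to the five--dimensional module $V(2\beta)$. Since $\lambda(h_\alpha)\ge1$ for all $\alpha\in\hat R^+$, the only relations \eqref{rel} of degree one are those coming from $\hb$. The invariant pairing on $V\otimes V(\bar\lambda)$ vanishes on $\bar x\otimes v$ for $x\in\hb$, because the $T$--weights of $\hb$ are nonnegative multiples of $\beta$. Hence the trivial module occurs in $F(\lambda)$ in degree one. It does not occur in $\hV(\lambda)\cong V(2\beta)\oplus V(\beta)$. A proof of Feigin's conjecture itself must therefore use a property of the diagonal embedding which is not shared by all symmetric pairs.

\end{document}
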